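\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gro}{\mathbf{K}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Vol}{\mathrm{Vol}}

\numberwithin{equation}{subsection}

\begin{document}
\title[Denominators in the equivariant Kontsevich theorem]{The denominators in Kontsevich's theorem for $K$-trivial varieties with a finite group action}
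\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birational smooth projective varieties with trivial canonical bundle have the same class in a localization of the Grothendieck ring of varieties, and it is an open question whether denominators are really needed. We answer the equivariant form of this question. The equality of classes holds for all finite groups once the classes of the projective spaces are inverted, and none of their cyclotomic factors can be left out. In the equivariant ring of Denef and Loeser with only the affine line inverted, the equality fails for every non-abelian group. Over $\Q$, it fails even for groups of prime order. The case of the trivial group remains open.
\end{abstract}

\maketitle

\section{Introduction}
Batyrev proved that birational Calabi-Yau varieties have equal Betti numbers \cite{batyrev}. Kontsevich then invented motivic integration to show that they have the same class in the dimensional completion of the Grothendieck ring of varieties; see Chapter 7 of \cite{CLNS}. This equality still yields new consequences, most recently for integral cohomology \cite{SaSu}. With the weak factorization theorem, the completion can be replaced by a localization in which the classes of the projective spaces are inverted; see Section 7.8 in \cite{veys}. Whether the equality holds without denominators, or with only the class $\LL$ of the affine line inverted, is a long-standing question. The same difficulty arises for motivic zeta functions, whose coefficients are classes of varieties with a group action \cite{LuNi}.

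In this paper we answer the question for varieties with an action of a finite group $G$. Two equivariant Grothendieck rings are in common use. In the first, which goes back to Denef and Loeser \cite{DL} and is used in equivariant motivic integration \cite{hartmann}, one trivializes the actions on the fibers of affine bundles. In the second, following Bittner \cite{bittner}, one also does this for projective bundles. Our main result, Theorem \ref{thm:main}, determines for each ring exactly which polynomials in $\LL$ must be inverted for Kontsevich's theorem to hold for all $G$. They are the cyclotomic polynomials $\Phi_d(\LL)$, with $d\geq 1$ for the first ring and $d\geq 2$ for the second. We are not aware of an earlier example in which a denominator was shown to be necessary.

That these denominators suffice is Theorem \ref{thm:positive}. The strategy is known: one attaches a class to each strict normal crossings model of a volume form, and compares the models by weak factorization \cite{veys,LuNi}. Since $G$ may permute boundary components that meet, the usual coefficients must be replaced by elements of a Burnside ring.

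To prove necessity, we construct motivic measures that send $\LL$ to a root of unity (Proposition \ref{prop:theta}). They take the fixed locus of a normal subgroup and evaluate its equivariant $\chi_y$-genus. Relating fixed points to values of $q$-integers at roots of unity is familiar from cyclic sieving \cite{RSW}. We apply these measures to products of determinantal flops, using the known fact that fixed points of non-abelian groups need not survive birational maps; see the appendix by Koll\'ar and Szab\'o to \cite{ReYo}. A Galois-theoretic variant gives examples over $\Q$ where $G$ has prime order (Theorem \ref{thm:Q}).

Our results fall short of the original question. They say nothing about the trivial group, or about the group scheme of roots of unity that acts in the theory of motivic zeta functions; see Remark \ref{rem:limits}.

\subsection*{Notations}
Throughout, $k$ is a field of characteristic zero and $G$ is a finite group, viewed as a constant group scheme. A \emph{$G$-variety} is a reduced separated $k$-scheme of finite type with an action of $G$, covered by $G$-stable affine open subschemes. We write $Y^H$ for the reduced fixed locus of a subgroup $H$, and $\PP(E)$ for the bundle of lines in a vector bundle $E$.

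A \emph{$K$-trivial} variety is a geometrically connected smooth projective variety with trivial canonical bundle. Two $G$-varieties are \emph{$G$-birational} if there is a $G$-equivariant birational map between them.

For $r\geq 0$ we put $(r)_q=1+q+\cdots+q^{r-1}$, and we set
$$\Lambda=\Z[q]\left[\frac{1}{(r)_q}\right]_{r>0}.$$
Thus $\Lambda$ is obtained from $\Z[q]$ by inverting the cyclotomic polynomials $\Phi_d$ with $d\geq 2$.

\section{Equivariant birational invariance}
\subsection{Equivariant Grothendieck rings}
In the free abelian group on the isomorphism classes of $G$-varieties over $k$, we consider three kinds of relations. The actions on $\A^r$ and $\PP^{r-1}$ are trivial.
\begin{itemize}
\item[(S)] $[Y]=[Z]+[Y\setminus Z]$ if $Z$ is a $G$-stable closed subvariety of $Y$.
\item[(A)] $[A]=[B\times \A^r]$ if $A\to B$ is an equivariant torsor under an equivariant vector bundle of rank $r$.
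\item[(P)] $[\PP(E)]=[B\times\PP^{r-1}]$ if $E$ is an equivariant vector bundle of rank $r>0$ on $B$.
\end{itemize}

\begin{definition}
We denote by $\gro^G_{\aff}(k)$ the quotient by (S) and (A), and by $\gro^G(k)$ the quotient by (S), (A) and (P).
\end{definition}

Both are rings for the product of varieties. We make them into $\Z[q]$-algebras by sending $q$ to $\LL=[\A^1]$, and we put
$$\mathcal{M}^G_k=\gro^G_{\aff}(k)[\LL^{-1}],\qquad \cR^G=\gro^G(k)\otimes_{\Z[q]}\Lambda.$$

\begin{lemma}\label{lem:compare}
The kernel of $\gro^G_{\aff}(k)\to\gro^G(k)$ is killed by $\LL-1$.
\end{lemma}
\begin{proof}
Let $E$ be as in (P). The complement of the zero section in $E$ is also the complement of the zero section in the tautological line bundle on $\PP(E)$. Hence (S) and (A) give $(\LL^r-1)[B]=(\LL-1)[\PP(E)]$.
\end{proof}

Let $H$ be a subgroup of $G$. Restriction of the action and induction $Y\mapsto G\times^H Y$ preserve all three kinds of relations. They define a ring morphism $\cR^G\to\cR^H$, which we omit from the notation, and an $\cR^G$-linear map $\Ind_H^G\colon\cR^H\to\cR^G$.

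Let $T$ be a finite $G$-set with stabilizers $G_t$. For a family of elements $x_t\in\cR^{G_t}$ that is compatible with conjugation, we write
$$\sideset{}{^G}\sum_{t\in T}x_t=\sum_{t\in T/G}\Ind_{G_t}^G x_t.$$
If a $G$-variety $Y$ is partitioned into locally closed subvarieties $Y_t$ with $\gamma Y_t=Y_{\gamma t}$ for all $\gamma\in G$, then $[Y]=\sum^G_{t\in T}[Y_t]$, by (S) and Noetherian induction.

\subsection{Coefficients in the Burnside ring}
Let $\cB(G)$ be the tensor product of $\Lambda$ with the Burnside ring of finite $G$-sets. Viewing a finite $G$-set as a $G$-variety defines a morphism of $\Lambda$-algebras $\cB(G)\to\cR^G$, compatible with restriction and induction. We use the notation $\sum^G$ in $\cB(G)$ as well.

For each subgroup $H$, counting $H$-fixed points defines a morphism of $\Lambda$-algebras $\phi_H\colon\cB(G)\to\Lambda$, called the \emph{mark} at $H$. An element of $\cB(G)$ is determined by its marks (see Chapter 1 of \cite{tomDieck}). It follows from the definitions that
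\begin{equation}\label{eq:marks}
\phi_H\Bigl(\,\sideset{}{^G}\sum_{t\in T}b_t\Bigr)=\sum_{t\in T^H}\phi_H(b_t).
\end{equation}

Let $J$ be a finite $G$-set with a $G$-invariant function $\nu\colon J\to\Z_{>0}$. For a non-empty subset $O$ of $J$, we put
$$\nu(O)=\sum_{j\in O}\nu_j,\qquad w_O=\frac{q^{|O|}-1}{q^{\nu(O)}-1}\in\Lambda^{\times}.$$

\begin{lemma}\label{lem:weight}
There is a unique element $w(J)$ of $\cB(G)$ such that, for every subgroup $H$,
$$\phi_H(w(J))=\prod_{O\in J/H}w_O,$$
where $O$ runs through the $H$-orbits in $J$.
\end{lemma}
\begin{proof}
Let $F_e$ be the $G$-set of functions $f\colon J\to\Z$ with $0\leq f(j)<\nu_j$ for all $j$ and $\sum_j f(j)=e$. Put $u=\sum_e[F_e]q^e$. A function is $H$-fixed if and only if it is constant on $H$-orbits, so that $\phi_H(u)=\prod_{O\in J/H}w_O^{-1}$. All marks of $\prod_H(u-\phi_H(u))$ vanish. Thus $u$ is a root of a polynomial over $\Lambda$ whose constant term is a unit. It follows that $u$ is invertible, and we take $w(J)=u^{-1}$.
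\end{proof}

\subsection{The volume of a weighted pair}
For the rest of this section, $k$ is algebraically closed.

\begin{definition}
A \emph{weighted pair} $(Y,D,\nu)$ consists of a connected smooth projective $G$-variety $Y$, a reduced $G$-stable strict normal crossings divisor $D$ with prime components $D_i$, $i\in I$, and a $G$-invariant function $\nu\colon I\to\Z_{>0}$.
\end{definition}

For $J\subset I$, let $D_J^o$ be the set of points of $Y$ that lie on $D_i$ precisely for $i\in J$. The stabilizer $G_J$ acts on $D_J^o$ and on $J$. We define
$$\Vol(Y,D,\nu)=\sideset{}{^G}\sum_{J\subset I}[D_J^o]\,w(J)\ \in\cR^G.$$
If $D$ is empty, this is $[Y]$.

Let $Z\neq Y$ be a smooth $G$-stable closed subvariety that has normal crossings with $D$ and has no component in common with $D$. Let $Y'\to Y$ be the blow-up along $Z$, and let $D'$ be the reduced inverse image of $D\cup Z$. We define weights $\nu'$ on $D'$ as follows. The strict transform of $D_i$ keeps the weight $\nu_i$. The component over a connected component $Z_a$ of $Z$ gets the weight
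\begin{equation}\label{eq:newweight}
\nu_a=\mathrm{codim}(Z_a,Y)+\sum_{D_i\supset Z_a}(\nu_i-1).
\end{equation}

\begin{prop}\label{prop:blowup}
We have $\Vol(Y',D',\nu')=\Vol(Y,D,\nu)$.
\end{prop}
\begin{proof}
The parts of the strata that lie over $Y\setminus Z$ contribute equally to both sides. The remaining contributions can be grouped according to the couples $(J,a)$ for which $B=D_J^o\cap Z_a$ is non-empty. Fix such a couple, with stabilizer $\Gamma\subset G$. It suffices to compare its contributions in $\cR^\Gamma$.

Let $c$ be the codimension of $Z_a$. Let $K\subset J$ be the set of indices $i$ with $D_i\supset Z_a$, and put $K'=J\setminus K$. Denote by $N$ the restriction to $B$ of the normal bundle of $Z_a$. By the normal crossings condition, $N$ surjects onto the direct sum of the normal bundles of the divisors $D_i$, $i\in K$. For $M\subset K$, let $N_M$ be the common kernel of the projections indexed by $M$. It is a $\Gamma_M$-equivariant vector bundle of rank $c-|M|$. The strata of $D'$ over $B$ are the varieties
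$$P_M=\PP(N_M)\setminus\bigcup_{M'\supsetneq M}\PP(N_{M'}),\qquad M\subset K,$$
and $P_M$ has index set $M\cup K'\cup\{a\}$. So we must show that
\begin{equation}\label{eq:goal}
\sideset{}{^\Gamma}\sum_{M\subset K}[P_M]\,w(M\cup K'\cup\{a\})=[B]\,w(J).
\end{equation}

Define $p_M\in\cB(\Gamma_M)$ by descending induction on $M$, through the equations
\begin{equation}\label{eq:rec}
\sideset{}{^{\Gamma_M}}\sum_{M\subset M'\subset K}p_{M'}=(c-|M|)_q.
\end{equation}
The variety $\PP(N_M)$ is the disjoint union of the $P_{M'}$ with $M'\supset M$, and its class is $(c-|M|)_{\LL}[B]$ by (P). Descending induction therefore gives $[P_M]=[B]p_M$ in $\cR^{\Gamma_M}$. Thus \eqref{eq:goal} will follow from the identity
\begin{equation}\label{eq:goal2}
\sideset{}{^\Gamma}\sum_{M\subset K}p_M\,w(M\cup K'\cup\{a\})=w(J)
\end{equation}
in $\cB(\Gamma)$, which we check on marks.

Fix a subgroup $H$ of $\Gamma$. In the following formulas, $M$ runs through the $H$-stable subsets of $K$, and $O$ through the $H$-orbits in $K$. We claim that
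$$(q-1)\phi_H(p_M)=q^{c-|K|}\prod_{O\subset K\setminus M}(q^{|O|}-1)-\delta_{M,K},$$
where $\delta$ is the Kronecker symbol. Indeed, the sum of the right hand sides over the $H$-stable sets containing a given $M$ is $q^{c-|M|}-1$. By \eqref{eq:marks} and \eqref{eq:rec}, the same is true for the left hand sides, and the claim follows by descending induction.

Now $q^{|O|}-1+w_O=q^{\nu(O)}w_O$ and $\nu_a=c-|K|+\sum_{i\in K}\nu_i$. Hence
\begin{align*}
\sum_M\phi_H(p_M)\prod_{O\subset M}w_O
&=\frac{1}{q-1}\Bigl(q^{c-|K|}\prod_O(q^{|O|}-1+w_O)-\prod_Ow_O\Bigr)\\
&=\frac{q^{\nu_a}-1}{q-1}\prod_Ow_O.
\end{align*}
Multiplying by $w_{\{a\}}\,\phi_H(w(K'))$ and using \eqref{eq:marks}, we find that both sides of \eqref{eq:goal2} have the same mark at $H$.
\end{proof}

\subsection{Kontsevich's theorem with a group action}
We use weak factorization in the following form.

\begin{theorem}\label{thm:WF}
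Let $Y_1$ and $Y_2$ be connected smooth projective $G$-varieties that contain the same dense open $G$-variety $U$, and assume that $Y_1\setminus U$ and $Y_2\setminus U$ are strict normal crossings divisors. Then $Y_1$ and $Y_2$ are joined by a finite chain of smooth projective $G$-varieties, each containing $U$ as the complement of a strict normal crossings divisor, with the following property. Of any two consecutive members, one is the blow-up of the other along a smooth $G$-stable center that is disjoint from $U$ and has normal crossings with the complement of $U$.
\end{theorem}
\begin{proof}
This is Theorem 0.3.1 in \cite{AKMW}; equivariance follows from the functoriality assertion in that theorem.
\end{proof}

\begin{theorem}\label{thm:positive}
Assume that $k$ is algebraically closed. If $X$ and $X'$ are $G$-birational $K$-trivial $G$-varieties, then $[X]=[X']$ in $\cR^G$.
\end{theorem}
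\begin{proof}
Let $\omega$ be a volume form on $X$. It is regular on every smooth projective birational model of $X$, and it is a volume form on $X'$. Since it is unique up to a scalar, its divisor on any equivariant model is $G$-stable.

Let $Y$ be a smooth projective equivariant model, and let $D$ be a $G$-stable strict normal crossings divisor containing the zeros of $\omega$. The weights $\nu_i=1+\mathrm{ord}_{D_i}\omega$ make $(Y,D)$ into a weighted pair. By the formula for the canonical divisor of a blow-up, these weights transform according to \eqref{eq:newweight}.

A birational map between $K$-trivial varieties is an isomorphism in codimension one. Thus $X$ and $X'$ share a $G$-stable open subvariety $U$ whose complements have codimension at least two. Apply functorial principalization (Theorem 3.26 in \cite{kollar}) to the ideal of $X\setminus U$. We obtain a composition $Y_1\to X$ of blow-ups along smooth $G$-stable centers over $X\setminus U$, each having normal crossings with the preceding exceptional divisors, such that $Y_1\setminus U$ is the exceptional divisor and has strict normal crossings. By Proposition \ref{prop:blowup}, the pair $(Y_1,Y_1\setminus U)$ has volume $[X]$. In the same way, $X'$ yields a pair $(Y_2,Y_2\setminus U)$ of volume $[X']$.

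These volumes are equal by Theorem \ref{thm:WF} and Proposition \ref{prop:blowup}. Here and above we discard the components of a center that are boundary components, since blowing them up changes nothing.
\end{proof}

\section{Motivic measures defined by fixed loci}\label{sec:measures}
In this section, $k=\C$.

\subsection{The equivariant $\chi_y$-genus}\label{ss:chiy}
Let $Z$ be a complex variety with an automorphism $g$ of finite order. Using the Hodge filtration $F$ on cohomology with compact supports \cite{deligne}, we put
$$\chi_y(Z,g)=\sum_{i,p}(-1)^i\,\Tr\bigl(g^*\,|\,\mathrm{gr}_F^pH^i_c(Z,\C)\bigr)\,y^p\ \in\C[y].$$
We need the following standard properties.
\begin{enumerate}
\item The invariant $\chi_y$ is additive on $g$-stable partitions into subvarieties, and multiplicative on products.
\item If $A\to B$ is a $g$-equivariant torsor under a vector bundle of rank $r$, then $\chi_y(A,g)=y^r\chi_y(B,g)$. If $E$ is a $g$-equivariant vector bundle of rank $r$ on $B$, then $\chi_y(\PP(E),g)=(r)_y\,\chi_y(B,g)$.
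\item If $Z$ is a disjoint union of open and closed subsets that are permuted by $g$, and none of them is $g$-stable, then $\chi_y(Z,g)=0$.
\item If $Z$ is smooth and projective, then $\chi_1(Z,g)=\chi(Z^g)$.
\end{enumerate}
Here $\chi$ is the topological Euler characteristic, and (4) is the Lefschetz fixed point formula for an automorphism of finite order.

\subsection{Construction of the measures}
\begin{prop}\label{prop:euler}
For every finite group $G$, the rule $[Y]\mapsto\chi(Y^G)$ defines a ring morphism $\mathcal{M}^G_{\C}\to\Z$ that sends $\LL$ to $1$.
\end{prop}
\begin{proof}
Only relation (A) needs to be checked. A finite group of affine transformations of a complex affine space fixes the barycenter of any orbit. So the fibers of $A^G\to B^G$ are non-empty affine spaces, and $\chi(A^G)=\chi(B^G)$.
\end{proof}

This morphism does not respect (P) when $G$ is non-abelian. To obtain measures that do, we take the fixed locus of a normal subgroup only. For an odd prime $\ell$, let
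$$G_\ell=\F_\ell\rtimes\F_\ell^\times$$
be the group of affine transformations of $\F_\ell$. We denote by $C$ the subgroup of translations, and we fix a generator $g$ of $\F_\ell^\times$. Conjugation by $g$ permutes the $\ell-1$ non-trivial characters of $C$ in a single cycle.

\begin{prop}\label{prop:theta}
Let $\zeta\in\C$ satisfy $\zeta^{\ell-1}=1$. Then
$$\theta_\zeta([Y])=\chi_\zeta(Y^C,g)$$
defines a ring morphism $\theta_\zeta\colon\gro^{G_\ell}_{\aff}(\C)\to\C$ with $\theta_\zeta(\LL)=\zeta$. If $\zeta\neq1$, it factors through $\gro^{G_\ell}(\C)$.
\end{prop}
\begin{proof}
By property (1), the rule respects (S) and products. Let $E$ be an equivariant vector bundle of rank $r$ on a $G_\ell$-variety $B$. Over $B^C$, it splits into eigenbundles $E_\psi$, indexed by the characters $\psi$ of $C$. We write $E_1$ for the invariant part. For each tuple $\mathbf{r}=(r_\psi)_\psi$, let $B_{\mathbf{r}}$ be the open and closed subset of $B^C$ on which $E_\psi$ has rank $r_\psi$ for all $\psi$.

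The element $g$ permutes the sets $B_{\mathbf{r}}$. By property (3), those with $g\mathbf{r}\neq\mathbf{r}$ contribute nothing to the measure of $B$, or of any $G_\ell$-variety over $B$. If $g\mathbf{r}=\mathbf{r}$, then the ranks $r_\psi$ with $\psi\neq 1$ are all equal, so that
\begin{equation}\label{eq:cong}
r_1\equiv r \pmod{\ell-1}.
\end{equation}

Let $A\to B$ be an equivariant torsor under $E$. Averaging local sections over $C$ shows that $A^C\to B^C$ is a torsor under $E_1$. Property (2) and \eqref{eq:cong} give
$$\chi_\zeta(A^C,g)=\sum_{g\mathbf{r}=\mathbf{r}}\zeta^{r_1}\chi_\zeta(B_{\mathbf{r}},g)=\zeta^r\chi_\zeta(B^C,g).$$
This is relation (A).

The fixed locus $\PP(E)^C$ is the disjoint union of the varieties $\PP(E_\psi)$. By property (3), only $\PP(E_1)$ contributes, and we find
$$\chi_\zeta(\PP(E)^C,g)=\sum_{g\mathbf{r}=\mathbf{r}}(r_1)_\zeta\,\chi_\zeta(B_{\mathbf{r}},g).$$
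If $\zeta\neq1$, then $(r_1)_\zeta=(\zeta^{r_1}-1)/(\zeta-1)=(r)_\zeta$ by \eqref{eq:cong}. This gives relation (P).
\end{proof}

\subsection{Coinduced varieties}\label{ss:coind}
Let $d$ be a divisor of $\ell-1$, and let $H=C\rtimes\langle g^d\rangle$, a subgroup of index $d$ in $G_\ell$. For a projective $H$-variety $Y$, let $\mathrm{N}(Y)$ be the variety of maps $f\colon G_\ell\to Y$ such that $f(h\gamma)=hf(\gamma)$ for all $h\in H$. The group $G_\ell$ acts on it by right translation. This construction makes sense over any field.

The coordinates $y_i=f(g^i)$, for $0\leq i<d$, identify $\mathrm{N}(Y)$ with $Y^d$. An element $\gamma\in C$ acts on the $i$-th factor through $g^i\gamma g^{-i}$, and
\begin{equation}\label{eq:shift}
g(y_0,\ldots,y_{d-1})=(y_1,\ldots,y_{d-1},g^dy_0).
\end{equation}

\begin{prop}\label{prop:coind}
If $Y$ is smooth and projective and $\zeta^d=1$, then $\theta_\zeta([\mathrm{N}(Y)])=\chi(Y^H)$.
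\end{prop}
\begin{proof}
The variety $Z=Y^C$ is smooth and projective, and $\mathrm{N}(Y)^C=Z^d$. Put $V_{i,p}=\mathrm{gr}^p_FH^i(Z,\C)$, and decompose the graded cohomology of $Z^d$ by the K\"unneth formula. By \eqref{eq:shift}, the only summands stable under $g$ are the spaces $V_{i,p}^{\otimes d}$. They have cohomological degree $di$ and Hodge degree $dp$.

The trace of $g^*$ on $V_{i,p}^{\otimes d}$ is the trace of $(g^d)^*$ on $V_{i,p}$, multiplied by the Koszul sign $(-1)^{(d-1)i}$. Therefore
$$\chi_y(Z^d,g)=\chi_{y^d}(Z,g^d).$$
At $y=\zeta$, property (4) shows that the right hand side is $\chi(Z^{g^d})=\chi(Y^H)$.
\end{proof}

\section{Birational $K$-trivial varieties with different classes}
\subsection{Determinantal flops}\label{ss:flops}
We use the two classical small resolutions of a determinantal hypersurface, and we work over $\Q$. Let $H$ be a finite group and let $V$ be a representation of $H$ of dimension $r\geq2$. Let $W=\Q^r$, with trivial action. We choose an integer $s\geq 2$ and put
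$$T=\Hom(V,W)\oplus\Q^s,\qquad e=r^2-r+s,$$
where $H$ acts trivially on $\Q^s$. We make the following assumption.
\begin{equation}\label{eq:bpf}
\text{The $H$-invariant forms of degree $e$ have no common zero on $\PP(T)$.}
\end{equation}
It holds whenever $|H|$ divides $e$, which we can arrange by the choice of $s$. Indeed, given a geometric point of $\PP(T)$, choose a linear form that vanishes nowhere on its orbit, and take a power of the product of its translates.

Write the points of $\PP(T)$ as $[\varphi,z]$, and define
\begin{align*}
\mathcal{Y}&=\{([\varphi,z],[v])\in\PP(T)\times\PP(V)\mid\varphi(v)=0\},\\
\mathcal{Y}'&=\{([\varphi,z],[\lambda])\in\PP(T)\times\PP(W^\vee)\mid\lambda\circ\varphi=0\}.
\end{align*}
For an invariant form $f$ of degree $e$ on $T$, let $Y\subset\mathcal{Y}$ and $Y'\subset\mathcal{Y}'$ be the zero loci of $f$. Let $Z$ be the zero locus of $f$ in $\PP(\Q^s)\subset\PP(T)$.

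\begin{prop}\label{prop:flop}
For a general invariant form $f$, the $H$-varieties $Y$ and $Y'$ are $K$-trivial of dimension $r^2+s-3$ and $H$-birational, and $Z$ is a smooth hypersurface.
\end{prop}
\begin{proof}
The variety $\mathcal{Y}$ is a projective bundle over $\PP(V)$, and has dimension $r^2+s-2\geq4$. It is a complete intersection of $r$ divisors of bidegree $(1,1)$, so that its canonical bundle is $\mathcal{O}(-e,0)$. By \eqref{eq:bpf} and Bertini's theorem, $Y$ is a smooth anticanonical divisor, and its canonical bundle is trivial. Serre duality gives $H^1(\mathcal{Y},\mathcal{O}(-Y))=0$, so that $Y$ is geometrically connected. The same arguments apply to $Y'$, and Bertini's theorem applies to $Z$.

Both $\mathcal{Y}$ and $\mathcal{Y}'$ map isomorphically to their image in $\PP(T)$ over the locus where $\varphi$ has rank $r-1$. A general $f$ does not vanish on any component of the complement of this locus in $\mathcal{Y}$ or $\mathcal{Y}'$. Hence $Y$ and $Y'$ share a dense open $H$-variety.
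\end{proof}

\begin{prop}\label{prop:fixed}
Let $H$ be a non-abelian finite group. Then there exist $H$-birational $K$-trivial $H$-varieties $Y$ and $Y'$ over $\Q$ such that $Y^H$ is empty and $\chi((Y'_{\C})^H)\neq0$.
\end{prop}
\begin{proof}
Choose $V\neq0$ such that $V\otimes\C$ contains no $H$-stable line; the kernel of $\Q[H]\to\Q[H^{\mathrm{ab}}]$ will do. Choose $s$ such that \eqref{eq:bpf} holds, and take $Y$ and $Y'$ as in Proposition \ref{prop:flop}. Since $Y$ maps equivariantly to $\PP(V)$, it has no fixed points.

The representation $\Hom(V,W)\otimes\C$ contains no stable line either, so that $\PP(T)^H=\PP(\Q^s)$. On this subspace we have $\varphi=0$. Thus $(Y')^H=Z\times\PP^{r-1}$, and it remains to show that
$$\chi(Z_{\C})=s+\frac{(1-e)^s-1}{e}$$
is non-zero. If it vanished, we would have $(e-1)^s=se-1$. But $s\geq2$ and $e\geq s+2$, so that $(e-1)^s\geq(e-1)^2>(e-2)e\geq se$.
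\end{proof}

We will repeatedly pass from $\C$ to other fields by the following observation. Let $X$ and $X'$ be $G$-varieties over $\Q$, and let $h\in\Z[q]$. An identity $h(\LL)([X]-[X'])=0$ in $\gro^G_{\aff}(k)$ or $\gro^G(k)$ is a combination of finitely many defining relations. It therefore holds over a finitely generated subfield of $k$, and hence also over $\C$.

\begin{cor}\label{cor:nonabelian}
For every non-abelian finite group $G$ and every field $k$ of characteristic zero, there exist $G$-birational $K$-trivial $G$-varieties with different classes in $\mathcal{M}^G_k$.
\end{cor}
\begin{proof}
Combine Propositions \ref{prop:euler} and \ref{prop:fixed} with the above observation.
\end{proof}

\begin{example}
Let $G$ be the dihedral group of order $8$, acting on $V=\Q^2$ by signed permutations, and take $s=2$. Then $e=4$. Write $(u_i,v_i)$, $i=1,2$, for the rows of $\varphi$. The invariants $u_i^4+v_i^4$, $u_i^2v_i^2$ and $z_i^4$ have no common zero, so that \eqref{eq:bpf} holds. Here $Y$ and $Y'$ are Calabi-Yau threefolds, obtained as small resolutions of an intersection of a quadric and a quartic in $\PP^5$. The group has no fixed points on $Y$, while its fixed locus on $Y'$ consists of four rational curves. Thus $[Y]\neq[Y']$ in $\mathcal{M}^G_k$.
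\end{example}

\subsection{Necessity of the denominators}
\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic zero, and let $S$ be a multiplicative subset of $\Z[q]$.
\begin{enumerate}
\item The equality $[X]=[X']$ holds in $S^{-1}\gro^G(k)$, for all finite groups $G$ and all $G$-birational $K$-trivial $G$-varieties $X$ and $X'$, if and only if each $\Phi_d$ with $d\geq2$ divides an element of $S$.
\item The same equality always holds in $S^{-1}\gro^G_{\aff}(k)$ if and only if each $\Phi_d$ with $d\geq1$ divides an element of $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
The condition in (1) is sufficient by Theorem \ref{thm:positive}. The condition in (2) is sufficient by the same theorem and Lemma \ref{lem:compare}.

Conversely, suppose that $\Phi_d$ divides no element of $S$, where $d\geq 2$ in case (1) and $d\geq1$ in case (2). Let $\zeta\in\C$ be a primitive $d$-th root of unity. Then $h(\zeta)\neq0$ for all $h\in S$.

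Choose a prime $\ell\equiv1\pmod{2d}$, and put $G=G_\ell$. The subgroup $H=C\rtimes\langle g^d\rangle$ is non-abelian, because $g^d\neq1$. Take $H$-varieties $Y$ and $Y'$ as in Proposition \ref{prop:fixed}, and set
$$X=\mathrm{N}(Y),\qquad X'=\mathrm{N}(Y').$$
These are $K$-trivial $G$-varieties over $\Q$. The equivariant birational map from $Y$ to $Y'$ induces one from $X$ to $X'$. By Proposition \ref{prop:coind},
$$\theta_\zeta([X_{\C}])=0,\qquad\theta_\zeta([X'_{\C}])=\chi((Y'_{\C})^H)\neq0.$$
By Proposition \ref{prop:theta}, the morphism $\theta_\zeta$ is defined on the relevant Grothendieck ring and sends $h(\LL)$ to $h(\zeta)$. Hence no element of $S$ kills $[X_{\C}]-[X'_{\C}]$. By the observation before Corollary \ref{cor:nonabelian}, no element of $S$ kills $[X_k]-[X'_k]$ either.
\end{proof}

For instance, the choice $d=2$ and $\ell=5$ gives a group of order $20$ for which the equality fails in $\gro^G(k)$, even after inverting every polynomial in $\LL$ that is not divisible by $\LL+1$.

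\subsection{Groups of prime order over $\Q$}
Over $\Q$, the Galois group can take over the role of the element $g$.

\begin{theorem}\label{thm:Q}
Let $d\geq1$. There exist a group $C$ of prime order and $C$-birational $K$-trivial $C$-varieties $X$ and $X'$ over $\Q$ with the following property. Every polynomial in $\Z[q]$ that kills $[X]-[X']$ in $\gro^C_{\aff}(\Q)$ is divisible by $\Phi_d$. If $d\geq2$, the same holds in $\gro^C(\Q)$.
\end{theorem}
\begin{proof}
Choose distinct primes $\ell\equiv1\pmod{14d}$ and $p\equiv1\pmod d$, and put $C=\Z/\ell\Z$. Let $\zeta\in\Z_p^\times$ have order $d$. The cyclotomic character of $\Q$ is surjective. So there exists $\sigma\in\mathrm{Gal}(\overline{\Q}/\Q)$ that generates $\mathrm{Gal}(\Q(\mu_\ell)/\Q)$ and acts on $\Q_p(-1)$ as multiplication by $\zeta$. For a variety $B$ over $\Q$ and $m>0$, put
$$t_m(B)=\sum_i(-1)^i\,\Tr\bigl(\sigma^m\,|\,H^i_c(B_{\overline{\Q}},\Q_p)\bigr).$$

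The function $t_1$ has properties (1)--(3) of Section \ref{ss:chiy} with $y=\zeta$, where (3) now refers to open and closed subsets of $B_{\overline{\Q}}$ permuted by $\sigma$. The analog of (3) holds for every $t_m$. Moreover, $\sigma$ permutes the non-trivial characters of $C$ in a single cycle. The proof of Proposition \ref{prop:theta} therefore applies with $\sigma$ in place of $g$. Note that $E_1$ and the loci $B_{\mathbf{r}}$ with $\sigma\mathbf{r}=\mathbf{r}$ are defined over $\Q$. We conclude that $\theta([B])=t_1(B^C)$ defines a ring morphism $\gro^C_{\aff}(\Q)\to\Q_p$ with $\theta(\LL)=\zeta$, which factors through $\gro^C(\Q)$ if $d\geq2$.

Since $\ell\equiv1\pmod7$, the number $-7$ is a square modulo $\ell$. Choose $j>0$ such that $\ell$ divides $j^2+j+2$. Let $V$ be the sum of $j$ copies of the augmentation ideal of $\Q[C]$, and take $s=2$. Then $r=j(\ell-1)$, and $e=r^2-r+2$ is divisible by $\ell$, so that \eqref{eq:bpf} holds.

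The invariant forms that vanish at some rational point of $\PP(\Q^2)$ form a union of infinitely many hyperplanes, which is Zariski dense. We can therefore choose $f$ in Proposition \ref{prop:flop} such that the finite scheme $Z$ has a rational point.

Since $d<\ell-1$, the element $\sigma^d$ fixes no non-trivial character of $C$. Over $\overline{\Q}$, the fixed locus $Y^C$ is partitioned by the eigenspaces of $V$, all of which belong to non-trivial characters. Thus $t_d(Y^C)=0$. Similarly, $(Y')^C$ is partitioned by the eigenspaces of $T$, and only the part over $\PP(\Q^2)$ contributes. Since $\zeta^d=1$, we get
$$t_d((Y')^C)=t_d(Z\times\PP^{r-1})=r\cdot\bigl|Z(\overline{\Q})^{\sigma^d}\bigr|\neq0.$$

Finally, let $F$ be the subfield of degree $d$ in $\Q(\mu_\ell)$. Let $X$ and $X'$ be the Weil restrictions of $Y_F$ and $Y'_F$ from $F$ to $\Q$. They are $C$-birational $K$-trivial $C$-varieties. Over $\overline{\Q}$ we have $X^C=(Y^C)^d$, and $\sigma$ permutes the factors cyclically. The K\"unneth calculation in Proposition \ref{prop:coind} gives $\theta([X])=t_d(Y^C)$, and likewise $\theta([X'])=t_d((Y')^C)$. Hence $\theta([X])\neq\theta([X'])$. A polynomial that kills $[X]-[X']$ must therefore vanish at $\zeta$, and so it is divisible by $\Phi_d$.
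\end{proof}

\begin{remark}\label{rem:limits}
Over each locus where $\varphi$ has constant rank, $Y$ and $Y'$ are projectivizations of vector bundles of the same rank. So all our pairs have equal classes in the ordinary Grothendieck ring once the action is forgotten. The measures of Proposition \ref{prop:theta} and Theorem \ref{thm:Q} require a symmetry that moves the non-trivial characters of $C$. No such symmetry is available for a diagonalizable group scheme, such as $\mu_n$ or the trivial group. In those cases we do not know whether denominators are needed.
\end{remark}

\end{document}
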